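\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{intromain}{Theorem~\ref{thm:main}}
\newtheorem*{introsheaf}{Theorem~\ref{thm:sheaf}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Type}{\mathcal{U}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\SES}{\mathsf{SES}}
\newcommand{\ES}{\mathsf{ES}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\iExt}{\mathtt{Ext}}
\newcommand{\sExt}{\underline{\mathrm{Ext}}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\inc}{\mathsf{in}}
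\newcommand{\id}{\mathsf{id}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\pto}{\to_{*}}
\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\K}[2]{\mathrm{K}(#1,#2)}
\newcommand{\Tr}[1]{\lVert #1\rVert}

\begin{document}

\title{Classifying extensions in Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  In homotopy type theory (HoTT), the extensions of an abelian group $B$ by an abelian group $A$ form a type that lies in a higher universe than $A$ and $B$.
  Christensen and Flaten proved that it is naturally equivalent to the type of pointed maps from $\K{B}{2}$ to $\K{A}{3}$, so that $\Ext^1$ is essentially small.
  We give a simpler proof, based on the fact that a section of a family of sets over a simply connected type is freely determined by its value at one point.
  The proof needs no explicit inverse, no stabilization theorem, no classification of Eilenberg--Mac Lane bundles, and no signs.

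  Separately, we give a short proof of their comparison with sheaf Ext in an $\infty$-topos, without using internal injectivity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We revisit the classification of extensions of abelian groups in homotopy type theory (HoTT).
As resolutions are not known to exist in this setting, Christensen and Flaten~\cite{CF} define Ext groups in Yoneda's way.
They form the type $\SES_\Zb(B,A)$ of short exact sequences
\[ 0 \to A \to E \to B \to 0 \]
and let $\Ext^1_\Zb(B,A)$ be its set-truncation.
The middle group ranges over a universe, so both types are large.
Without the axiom of choice, one cannot shrink them by assuming that the underlying set of $E$ is $A \times B$.
The problem is solved by the following result of~\cite[Section~2.2]{CF}, which is stated there for $n = 2$ and then extended to larger $n$ by stabilization.

\begin{intromain}
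  For abelian groups $A$ and $B$ and any $n \geq 2$, taking the $n$-fold loop space of the fibre defines an equivalence
  \[ \Phi : \big( \K{B}{n} \pto \K{A}{n+1} \big) \longrightarrow \SES_\Zb(B,A), \]
  natural in $A$ and $B$.
  Hence $\SES_\Zb(B,A)$ and $\Ext^1_\Zb(B,A)$ are essentially small.
\end{intromain}

The proof in~\cite{CF} builds an inverse to $\Phi$ by delooping a short exact sequence three times, negating its maps and rotating the resulting fibre sequence.
Both composites are then computed.
This uses the equivalence between abelian groups and Eilenberg--Mac Lane types in degrees two and three, the signs that occur in iterated fibres, and the stabilization theorem of~\cite{BvDR}, which deloops a map $\K{B}{2} \pto \K{A}{3}$ to a map $\K{B}{3} \pto \K{A}{4}$.
Another route passes through the classifying type $\mathsf{BAut}(\K{A}{n})$, and requires the analysis of that type carried out by Shulman~\cite{Shu14} and Scoccola~\cite{Sco20}.

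We show instead that each fibre of $\Phi$ is contractible.
An extension gives a map $\K{E}{n} \to \K{B}{n}$, whose fibres $P(x)$ are merely equivalent to $\K{A}{n}$.
The observation behind the proof is that
\[ S(x) \ \defeq \sum_{y : \K{A}{n+1}} \big( P(x) \to (y = \pt) \big) \]
is a family of \emph{sets} over the simply connected type $\K{B}{n}$, with $S(\pt) \simeq \Hom(A,A)$.
It therefore has exactly one section passing through $\id_A$, and the type of such sections is the fibre of $\Phi$.
We isolate this step as Lemma~\ref{lem:transgression}.
The same lemma yields the one property of $\K{-}{n}$ that we need (Corollary~\ref{cor:em}).
Beyond basic material from~\cite{hottbook}, we thus assume only the existence of Eilenberg--Mac Lane types and their universal property in degree one.

The second half of~\cite{CF} compares the interpretation $\iExt$ of these groups in an $\infty$-topos $\Xc$ with the sheaf Ext groups $\sExt$.
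In Section~\ref{sec:topos}, which is independent of Section~\ref{sec:hott}, we also reprove that comparison.

\begin{introsheaf}
  Assume that sets cover in $\Xc$.
  Let $R$ be a ring in a slice $\Xc/X$, and let $B$ be an $R$-module.
  Then there are natural isomorphisms $\iExt^n_R(B,-) \cong \sExt^n_R(B,-)$ for all $n \geq 0$.
\end{introsheaf}

The original proof relates three notions of injectivity, using theorems of Harting~\cite{Har83} and Blechschmidt~\cite{Ble18} and a descent argument.
We use only ordinary injectives, and split the universal extension over a single cover.

\subsection*{Notation and conventions}
We use the type theory of~\cite{hottbook} and fix a univalent universe $\Type$.
A type is \emph{essentially small} if it is equivalent to one in $\Type$.
Groups are sets, and $\Hom$ denotes the set of homomorphisms.
Base points are called $\pt$, and a pointed map $f : X \pto Y$ comes with a path $f_0 : f(\pt) = \pt$.
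Equations between pointed maps are paths in the type of pointed maps.
By $\K{G}{n}$ we mean a pointed, $(n-1)$-connected $n$-type in $\Type$ whose $n$-fold loop space has been identified with $G$.
Such types exist by~\cite{LF14}; their construction plays no role.

\section{Extensions in HoTT}
\label{sec:hott}

After fixing notation for short exact sequences and pointed families, we prove the transgression lemma and deduce the classification from it.

\subsection{Short exact sequences and pointed families}

The two lemmas in this subsection are standard.

\begin{dfn}
  For abelian groups $A$ and $B$ in $\Type$, the \textbf{type of short exact sequences} $\SES_\Zb(B,A)$ consists of triples $(E,i,p)$, where $E$ is an abelian group in $\Type$, the homomorphism $p : E \to B$ is surjective, and the homomorphism $i : A \to E$ is injective with image $\ker p$.
  We put $\Ext^1_\Zb(B,A) \defeq \Tr{\SES_\Zb(B,A)}_0$.
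\end{dfn}

\begin{lem}\label{lem:paths}
  The type of paths $(E,i,p) = (E',i',p')$ is equivalent to the set of homomorphisms $\phi : E \to E'$ with $p' \phi = p$ and $\phi i = i'$.
\end{lem}

\begin{proof}
  By univalence, paths correspond to isomorphisms satisfying the two equations, so we check that any such $\phi$ is bijective.
  If $\phi(e) = 0$, then $p(e) = 0$, so $e = i(a)$ with $i'(a) = 0$, and $e = 0$.
  Given $e' : E'$, there merely exist $e$ with $p(e) = p'(e')$ and $a$ with $i'(a) = e' - \phi(e)$, and then $e' = \phi(e + i(a))$.
\end{proof}

\begin{dfn}
  A \textbf{pointed family} over a pointed type $X$ is a family $P : X \to \Type$ with a base point in $P(\pt)$.
  Its total space $\Sigma P$ comes with pointed maps
  \[ P(\pt) \xrightarrow{\ \inc_P\ } \Sigma P \xrightarrow{\ \pr_P\ } X . \]
  The type of \textbf{maps} between two pointed families is
  \[ \Map(P,Q) \ \defeq \sum_{h : \prod_{x : X} P(x) \to Q(x)} \big( h_\pt(\pt) = \pt \big). \]
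\end{dfn}

Such a map induces pointed maps $h_\pt : P(\pt) \pto Q(\pt)$ and $\Sigma h : \Sigma P \pto \Sigma Q$, and by construction
\begin{equation}\label{eq:total}
  \Sigma h \circ \inc_P \ = \ \inc_Q \circ h_\pt .
\end{equation}

\begin{lem}\label{lem:over}
  Sending $h$ to $\Sigma h$ gives an equivalence
  \[ \Map(P,Q) \ \simeq \sum_{g : \Sigma P \pto \Sigma Q} (\pr_Q \circ g = \pr_P). \]
\end{lem}

\begin{proof}
  A pointed map $g$ into $\Sigma Q$ amounts to the pointed map $g' \defeq \pr_Q \circ g$ together with a pointed section of $Q \circ g'$.
  Contracting away $g'$ and the path $g' = \pr_P$ leaves a pointed section of $Q \circ \pr_P$.
  After currying, this is an element of $\Map(P,Q)$.
\end{proof}

\subsection{Transgression}

A pointed map $f : X \pto Y$ determines the family $P_f(x) \defeq (f(x) = \pt)$, pointed by $f_0$, whose total space is the fibre $\fib(f)$.
For any path $u : y = \pt$ in $Y$, the rule $r \mapsto u^{-1} \cdot r$ defines a pointed equivalence
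\[ c_u : \big( (y = \pt),\, u \big) \pto \Omega Y . \]
In particular, $c_{f_0}$ identifies $P_f(\pt)$ with $\Omega Y$.

\begin{lem}\label{lem:transgression}
  Let $P$ be a pointed family over a pointed, simply connected type $X$, and let $Y$ be a pointed type such that $P(\pt) \pto \Omega Y$ is a set.
  Then the map
  \[ \rho : \Big( \sum_{f : X \pto Y} \Map(P,P_f) \Big) \longrightarrow \big( P(\pt) \pto \Omega Y \big),
     \qquad \rho(f,h) \defeq c_{f_0} \circ h_\pt , \]
  is an equivalence.
\end{lem}

\begin{proof}
  Write $D$ for the domain of $\rho$, and put
  \[ T \defeq \sum_{y : Y} \ \sum_{u : y = \pt} \ \sum_{k : P(\pt) \to (y = \pt)} \big( k(\pt) = u \big),
     \qquad
     S(x) \defeq \sum_{y : Y} \big( P(x) \to (y = \pt) \big). \]
  Then $\rho$ is the top row of the diagram
  \[ \begin{tikzcd}[column sep=large]
      D \rar \dar["\simeq"'] & T \dar["\simeq"] \rar["\simeq"] & \big( P(\pt) \pto \Omega Y \big) \\
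      \prod_{x : X} S(x) \rar["\mathsf{ev}_\pt"] & S(\pt) .
  \end{tikzcd} \]
  The first map in that row sends $(f,f_0,h,h_0)$ to $(f(\pt),f_0,h_\pt,h_0)$.
  The second sends $(y,u,k,k_0)$ to $c_u \circ (k,k_0)$; it is an equivalence because $c_u$ is one and $(y,u)$ ranges over a contractible type.
  The vertical maps forget the pairs $(f_0,h_0)$ and $(u,k_0)$, leaving $x \mapsto (f(x),h_x)$ and $(y,k)$.
  Each forgotten pair ranges over a based path space, so these maps are equivalences as well.
  The square commutes by definition.

  It follows that $S(\pt)$ is a set.
  Since $X$ is connected, every $S(x)$ is a set.
  Since $X$ is simply connected, the map $\pt : 1 \to X$ is $0$-connected, so restriction along it is an equivalence on sections of any family of sets~\cite[Lemmas~7.5.11 and~7.5.7]{hottbook}.
  Thus $\mathsf{ev}_\pt$ is an equivalence, and so is $\rho$.
\end{proof}

\begin{rmk}
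  The inverse of $\rho$ turns a map defined on the fibre into a map defined on the base, one degree higher.
  This is a form of the classical transgression, and the conclusion that suitable fibrations are principal is likewise classical; see~\cite{Gan67}, and~\cite{Sco20} for a treatment in HoTT.
  The statement is also close to Zabrodsky's lemma (see~\cite{Tai98}), which concerns the case where $P(\pt) \pto Y$ is contractible.
  The closest argument we know is W\"arn's~\cite[Section~3]{War23}, which deloops a map by writing its type of deloopings as a product over the domain and examining the factor at the base point.
  We use the same idea with an arbitrary pointed family in place of the path fibration.
\end{rmk}

Specializing to the path fibration recovers a known fact~\cite{BvDR,War23}.

\begin{cor}\label{cor:em}
  Let $n \geq 1$, and let $W$ and $Z$ be pointed $n$-types with $W$ $(n-1)$-connected.
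  Then $\Omega^n : (W \pto Z) \to \Hom(\Omega^n W, \Omega^n Z)$ is an equivalence.
\end{cor}

\begin{proof}
  The case $n = 1$ is the universal property of $\K{G}{1}$; see~\cite{LF14} or~\cite[Sections~3 and~4.1]{War23}.
  Let $n \geq 2$.
  By induction, $\Omega^{n-1}$ identifies $\Omega W \pto \Omega Z$ with the set $\Hom(\Omega^n W, \Omega^n Z)$.
  Hence Lemma~\ref{lem:transgression} applies to the family $P(w) \defeq (w = \pt)$ over $W$, pointed by $\refl$.
  By path induction, $\Map(P,P_f)$ is contractible with centre $r \mapsto \ap_f(r) \cdot f_0$, and $\rho$ takes the value $\Omega f$ there.
  So $\Omega : (W \pto Z) \to (\Omega W \pto \Omega Z)$ is an equivalence, which completes the induction.
\end{proof}

\subsection{The classification}

Fix $n \geq 2$, and write $X \defeq \K{B}{n}$ and $Y \defeq \K{A}{n+1}$.
For $f : X \pto Y$, we have a fibre sequence of pointed $n$-types
\[ \Omega Y \xrightarrow{\ \inc_{P_f} \circ\, c_{f_0}^{-1}\ } \fib(f) \xrightarrow{\ \pr_{P_f}\ } X . \]
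Applying $\Omega^n$ gives homomorphisms of abelian groups
\[ \Phi(f) \ \defeq \ \big( A \xrightarrow{\ i_f\ } E_f \xrightarrow{\ p_f\ } B \big). \]
As $\pi_{n+1}(X)$ and $\pi_{n-1}(\Omega Y)$ vanish, the long exact sequence of homotopy groups~\cite[Theorem~8.4.6]{hottbook} shows that $\Phi(f)$ is short exact.
For $n = 2$, this is the construction used in~\cite{CF}.

\begin{thm}\label{thm:main}
  For abelian groups $A$ and $B$ and any $n \geq 2$, taking the $n$-fold loop space of the fibre defines an equivalence
  \[ \Phi : \big( \K{B}{n} \pto \K{A}{n+1} \big) \longrightarrow \SES_\Zb(B,A), \]
  natural in $A$ and $B$.
  Hence $\SES_\Zb(B,A)$ and $\Ext^1_\Zb(B,A)$ are essentially small.
\end{thm}

Naturality has the usual meaning.
If $a : Y \pto Y' \defeq \K{A'}{n+1}$ and $b : X' \defeq \K{B'}{n} \pto X$ induce $\alpha : A \to A'$ and $\beta : B' \to B$, then $\Phi(af)$ is the pushout $\alpha_* \Phi(f)$ and $\Phi(fb)$ is the pullback $\beta^* \Phi(f)$.

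\begin{proof}
  Fix a short exact sequence $(E,i,p)$.
  We show that the fibre of $\Phi$ over it is contractible.

  Corollary~\ref{cor:em} gives $q : \K{E}{n} \pto X$ with $\Omega^n q = p$.
  Let $P$ be the pointed family of fibres of $q$, so that $\Sigma P$ is identified with $\K{E}{n}$ and $\pr_P$ with $q$.
  Since $p$ is surjective, the $n$-type $P(\pt)$ is $(n-1)$-connected~\cite[Corollary~8.8.5]{hottbook}.
  By the long exact sequence, $\Omega^n \inc_P$ is a kernel of $p$.
  So is $i$, and we identify $\Omega^n P(\pt)$ with $A$ in such a way that $\Omega^n \inc_P = i$.

  We claim that there are equivalences
  \begin{align*}
    \sum_{f : X \pto Y} \big( (E,i,p) = \Phi(f) \big)
    \ &\simeq \sum_{f : X \pto Y} \ \sum_{\phi : \Hom(E,E_f)} (p_f \circ \phi = p) \times (\phi \circ i = i_f) \\
    &\simeq \sum_{f : X \pto Y} \ \sum_{h : \Map(P,P_f)} \big( \Omega^n(\Sigma h) \circ i = i_f \big) \\
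    &\simeq \sum_{f : X \pto Y} \ \sum_{h : \Map(P,P_f)} \big( \Omega^n \rho(f,h) = \id_A \big).
  \end{align*}
  The first is Lemma~\ref{lem:paths}.
  For the second, apply Corollary~\ref{cor:em} to maps from $\Sigma P$ into the $n$-types $\fib(f)$ and $X$.
  It identifies homomorphisms $E \to E_f$ over $B$ with pointed maps $\Sigma P \pto \fib(f)$ over $X$, and these form the type $\Map(P,P_f)$ by Lemma~\ref{lem:over}.
  For the third, equation~\eqref{eq:total} gives
  \[ \Omega^n(\Sigma h) \circ i \ = \ \Omega^n(\inc_{P_f} \circ h_\pt) \ = \ i_f \circ \Omega^n \rho(f,h). \]
  As $i_f$ is injective, the two propositions being compared are equivalent.

  The last type in the chain is the fibre over $\id_A$ of the composite
  \[ \Big( \sum_{f : X \pto Y} \Map(P,P_f) \Big) \xrightarrow{\ \rho\ } \big( P(\pt) \pto \Omega Y \big) \xrightarrow{\ \Omega^n\ } \Hom(A,A). \]
  The second map is an equivalence by Corollary~\ref{cor:em}.
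  Thus the middle type is a set, and $\rho$ is an equivalence by Lemma~\ref{lem:transgression}.
  The fibre is therefore contractible, and $\Phi$ is an equivalence.
  Smallness follows because $X \pto Y$ and its set-truncation lie in $\Type$.

  For naturality, note that any pointed maps $X' \xrightarrow{b} X \xrightarrow{f} Y \xrightarrow{a} Y'$ give a commuting diagram of pointed maps
  \[ \begin{tikzcd}
      \Omega Y \rar[equals] \dar & \Omega Y \rar["\Omega a"] \dar & \Omega Y' \dar \\
      \fib(fb) \rar \dar & \fib(f) \rar \dar & \fib(af) \dar \\
      X' \rar["b"] & X \rar[equals] & X .
  \end{tikzcd} \]
  Indeed, by path induction we may take $b_0$, $f_0$ and $a_0$ to be $\refl$, and then the maps in the middle row are $(x',r) \mapsto (b(x'),r)$ and $(x,r) \mapsto (x,\ap_a(r))$.
  Apply $\Omega^n$.
  The universal properties of the pullback and the pushout of abelian groups give morphisms of short exact sequences $\Phi(fb) \to \beta^*\Phi(f)$ and $\alpha_*\Phi(f) \to \Phi(af)$ which are the identity at both ends.
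  These are the required paths, by Lemma~\ref{lem:paths}.
\end{proof}

\begin{rmk}
  The theorem implies that the types $\K{B}{n} \pto \K{A}{n+1}$ for $n \geq 2$ are all equivalent, a fact which the original proof takes as input.
  The argument also applies verbatim when $E$ ranges over a larger universe, so $\SES_\Zb(B,A)$ does not depend on the universe.
\end{rmk}

\section{Sheaf Ext in an \texorpdfstring{$\infty$}{infinity}-topos}
\label{sec:topos}

We now turn to the semantic theorem of~\cite[Section~3.3]{CF}.
We first list the background that we use, and then show that the interpreted Ext groups vanish on injectives.

\subsection{Background}

In HoTT, for modules over a ring $R$ and $n \geq 1$, an element of $\ES^n_R(B,A)$ is a list of $n$ short exact sequences that splice to
\[ 0 \to A \to E_1 \to \cdots \to E_n \to B \to 0 . \]
The group $\Ext^n_R(B,A)$ is the set-quotient of this type by Yoneda's relation, and $\Ext^0_R(B,A)$ is the group of module homomorphisms.

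Let $X$ be an object of an $\infty$-topos $\Xc$, let $\Ec$ be the $1$-topos $\tau_{\leq 0}(\Xc/X)$ of $0$-truncated objects over $X$, and let $R$ be a ring in $\Ec$.
Pullback along $V \to X$ is written $M \mapsto M|_V$.
We write $\iExt^n_R(B,A)$ for the interpretation~\cite{Shu19} of $\Ext^n_R(B,A)$ in $\Xc/X$.
As in~\cite{CF}, the universe is given by an inaccessible cardinal, taken large enough that small modules embed in small injective modules.

\begin{dfn}
  The \textbf{sheaf Ext} functors $\sExt^n_R(B,-)$ are the right derived functors of the internal hom of $R$-modules out of $B$ in $\Ec$.
  We say that \textbf{sets cover} in $\Xc$ if every object of $\Xc$ is the target of an effective epimorphism whose source is $0$-truncated.
\end{dfn}

We quote the following results.
All but (iii) are background in~\cite{CF} as well.
\begin{enumerate}
\item[(i)] The interpretation of the category of $R$-modules represents the presheaf sending $V \to X$ to the category of small $R|_V$-modules~\cite[Theorem~4.3.4]{Fla22}.
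\item[(ii)] The functors $\Ext^n_R(B,-)$ form a $\delta$-functor, with connecting maps given by splicing.
  This is the covariant long exact sequence of~\cite[Section~VII.5]{Mit65}, whose proof is valid in HoTT.
\item[(iii)] In a ringed $1$-topos, restriction to a slice preserves injective modules, because it has an exact left adjoint~\cite[Tag~03F3]{stacks}.
\item[(iv)] Pullback along $X \to \Tr{X}_1$ is an equivalence $\tau_{\leq 0}(\Xc/\Tr{X}_1) \simeq \Ec$~\cite[Lemma~7.2.1.13]{HTT}.
\end{enumerate}

\subsection{Splitting the universal extension}

The first lemma is a statement in HoTT.

\begin{lem}\label{lem:split}
  An element of $\ES^n_R(B,A)$ whose first map $i : A \to E_1$ has an $R$-linear retraction represents zero in $\Ext^n_R(B,A)$.
\end{lem}

\begin{proof}
  Its class lies in the image of the connecting map of its first short exact sequence.
  By (ii), it is killed by $i_* : \Ext^n_R(B,A) \to \Ext^n_R(B,E_1)$, and $i_*$ has a retraction.
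\end{proof}

The use of $\Tr{X}_1$ in the next proof is taken from~\cite{CF}.
The exactness behind (iii) also underlies the work of Harting and Blechschmidt on internal injectivity.

\begin{lem}\label{lem:restrict}
  Let $V \to X$ be a map with $V$ $0$-truncated in $\Xc$.
  If $I$ is an injective $R$-module, then $I|_V$ is an injective $R|_V$-module.
\end{lem}

\begin{proof}
  By (iv), we may replace $X$ with $\Tr{X}_1$.
  A map from a $0$-truncated object to a $1$-truncated object is $0$-truncated, so $V$ is now an object of $\Ec$.
  Then $\tau_{\leq 0}(\Xc/V) \simeq \Ec/V$, and (iii) applies.
\end{proof}

\begin{thm}\label{thm:sheaf}
  Assume that sets cover in $\Xc$.
  Let $R$ be a ring in a slice $\Xc/X$, and let $B$ be an $R$-module.
  Then there are natural isomorphisms $\iExt^n_R(B,-) \cong \sExt^n_R(B,-)$ for all $n \geq 0$.
\end{thm}

\begin{proof}
  By (i) and (ii), the functors $\iExt^n_R(B,-)$ form a $\delta$-functor which is the internal hom in degree zero.
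  When there are enough injectives, a $\delta$-functor that vanishes on them in positive degrees consists of the right derived functors of its term of degree zero~\cite[Sections~2.2 and~2.3]{Gro57}.
  So let $I$ be injective and $n \geq 1$; we must show that $\iExt^n_R(B,I) = 0$.

  Let $Z$ be the interpretation of $\ES^n_R(B,I)$.
  Choose an effective epimorphism $V \to Z$ with $V$ $0$-truncated in $\Xc$, and regard $V$ as lying over $X$ by way of $Z$.
  By (i), this map classifies an extension of $R|_V$-modules beginning with a monomorphism $I|_V \to E_1$.
  That monomorphism has a retraction, by Lemma~\ref{lem:restrict}.
  Interpreting Lemma~\ref{lem:split} over $V$, we see that the composite
  \[ V \longrightarrow Z \longrightarrow \iExt^n_R(B,I) \]
  is zero.
  It is also an effective epimorphism, since the second map is a quotient map.
  Hence $\iExt^n_R(B,I) = 0$.
\end{proof}

\begin{thebibliography}{99}

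\bibitem{Ble18}
I.~Blechschmidt, \emph{Flabby and injective objects in toposes}, 2018. arXiv:1810.12708.

\bibitem{BvDR}
U.~Buchholtz, F.~van Doorn and E.~Rijke, \emph{Higher groups in homotopy type theory}, Proceedings of LICS 2018. arXiv:1802.04315.

\bibitem{CF}
J.~D.~Christensen and J.~G.~Taxer{\aa}s Flaten, \emph{Ext groups in homotopy type theory}, Higher Structures \textbf{9} (2025), no.~2, 17--61. arXiv:2305.09639.

\bibitem{Fla22}
J.~G.~Taxer{\aa}s Flaten, \emph{Univalent categories of modules}, Math. Structures Comput. Sci. \textbf{33} (2023). arXiv:2207.03261.

\bibitem{Gan67}
T.~Ganea, \emph{Induced fibrations and cofibrations}, Trans. Amer. Math. Soc. \textbf{127} (1967), 442--459.

\bibitem{Gro57}
A.~Grothendieck, \emph{Sur quelques points d'alg\`ebre homologique}, T\^ohoku Math. J. \textbf{9} (1957), 119--221.

\bibitem{Har83}
R.~Harting, \emph{Locally injective abelian groups in a topos}, Comm. Algebra \textbf{11} (1983), 349--376.

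\bibitem{LF14}
D.~R.~Licata and E.~Finster, \emph{Eilenberg--MacLane spaces in homotopy type theory}, Proceedings of CSL-LICS 2014.

\bibitem{HTT}
J.~Lurie, \emph{Higher Topos Theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem{Mit65}
B.~Mitchell, \emph{Theory of Categories}, Academic Press, 1965.

\bibitem{Sco20}
L.~Scoccola, \emph{Nilpotent types and fracture squares in homotopy type theory}, Math. Structures Comput. Sci. \textbf{30} (2020). arXiv:1903.03245.

\bibitem{Shu14}
M.~Shulman, \emph{Fibrations with fiber an Eilenberg--MacLane space}, blog post at homotopytypetheory.org, 2014.

\bibitem{Shu19}
M.~Shulman, \emph{All $(\infty,1)$-toposes have strict univalent universes}, 2019. arXiv:1904.07004.

\bibitem{stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem{Tai98}
J.-Y.~Tai, \emph{A version of Zabrodsky's lemma}, Proc. Amer. Math. Soc. \textbf{126} (1998), 1573--1578.

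\bibitem{hottbook}
The Univalent Foundations Program, \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}, Institute for Advanced Study, 2013.

\bibitem{War23}
D.~W\"arn, \emph{Eilenberg--MacLane spaces and stabilisation in homotopy type theory}, J. Homotopy Relat. Struct. \textbf{18} (2023). arXiv:2301.03685.

\end{thebibliography}

\end{document}
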